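\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\p{\partial}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\title{Dispersionless Hirota equations for conformal maps\\
from a factorization on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Zabrodin, the logarithmic energy of a charged plane domain,
as a function of the moments of the domain, formally solves the inverse
potential, conformal mapping and Dirichlet problems. It also satisfies the
dispersionless Hirota equations of the 2D Toda hierarchy, whatever the charge
density. We give a short proof. On the boundary curve, the function $a/(a-z)$
is the product of a constant, a holomorphic factor and an antiholomorphic
factor. These three factors are the exponentials that enter the Hirota
equations. The argument rests on the Cauchy formula. It needs no Poisson or
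Hadamard formula and no special deformations, and the expression for the Green
function is a corollary. The convergence assumptions of the original proof are
dropped, and the existence of the moment coordinates is proved.
\end{abstract}

\section{Introduction}

The conformal mapping problem, the Dirichlet problem and the inverse problem
of logarithmic potential are governed by one function of the moments of a
domain, a $\tau$-function of the dispersionless Toda hierarchy. This was found
for uniformly charged domains in \cite{MWZ,WZ,KKMWZ} and extended to general
densities by Zabrodin \cite{Z}. Our aim is a simpler proof of the general
result.

Let $\gamma$ be a simple closed analytic curve, with interior $D_+\ni 0$ and
exterior $D_-\ni\infty$ on the Riemann sphere. Put $R=\max_\gamma |z|$. Let
$w(z)=z/r+O(1)$, $r>0$, map $D_-$ conformally onto $|w|>1$. By reflection,
this map and its inverse extend conformally across the boundaries. The Green
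function of $D_-$ is
\[
G(a,b)=\log\left|\frac{w(a)-w(b)}{w(a)\overline{w(b)}-1}\right| .
\]

Fix a real-valued, real-analytic density $\sigma$ in the plane, with no zeros
on $\gamma$, and a real function $U$ with $\p_z\p_{\bar z}U=\sigma$. Let
$\rho$ be the signed measure $\pi^{-1}\sigma\,d^2z$ restricted to $D_+$. The
two sets of moments ($k\ge1$) and the energy are
\begin{gather*}
t_0=\int d\rho,\qquad
t_k=\frac1{2\pi i k}\oint_\gamma z^{-k}\,\p_zU\,dz,\qquad
v_0=\int\log|z|^2\,d\rho,\qquad v_k=\int z^k\,d\rho,\\
F=-\iint\log\bigl|z^{-1}-\zeta^{-1}\bigr|\,d\rho(z)\,d\rho(\zeta).
\end{gather*}
A different choice of $U$ only shifts the $t_k$ by constants. The inverse
potential problem asks for the $v_k$ in terms of the $t_k$.

Derivatives with respect to the moments are taken in finitely many variables
at a time, as in \cite{KMZ}. By an \emph{$N$-family} we mean a smooth family
of analytic curves on which $t_0$, $\Re t_k$, $\Im t_k$ ($1\le k\le N$) are
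coordinates, while all $t_k$ with $k>N$ are constant. Write $\p_k=\p/\p t_k$,
$\bar\p_k=\p/\p\bar t_k$ and
\[
D(z)=\sum_{k\ge1}\frac{z^{-k}}k\,\p_k,\qquad
\bar D(\bar z)=\sum_{k\ge1}\frac{\bar z^{-k}}k\,\bar\p_k,\qquad
{\cal D}(z)=\p_0+D(z)+\bar D(\bar z).
\]
Each coefficient of such a series is computed in an $N$-family with $N$ large
enough. The main result of \cite{Z} then reads as follows.

\medskip\noindent
{\bf Theorem.} {\it For every $N$ there is an $N$-family through $\gamma$.
The function $F$ is smooth on any such family, and its first and second
derivatives at $\gamma$ do not depend on the family. They solve the three
problems: for $|a|,|b|>R$,
\begin{gather}
\p_0F=v_0,\qquad \p_kF=v_k,\qquad \bar\p_kF=\bar v_k,\label{first}\\
w(a)=a\exp\Bigl(-\tfrac12\p_0^2F-\p_0D(a)F\Bigr),\label{map}\\
G(a,b)=\log\bigl|a^{-1}-b^{-1}\bigr|+\tfrac12{\cal D}(a){\cal D}(b)F.
\label{green}
\end{gather}
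Moreover, $F$ satisfies the dispersionless Hirota equations
\begin{gather}
(a-b)\,e^{D(a)D(b)F}=a\,e^{-\p_0D(a)F}-b\,e^{-\p_0D(b)F},\label{H1}\\
a\bar b\,\Bigl(1-e^{-D(a)\bar D(\bar b)F}\Bigr)
=e^{\p_0(\p_0+D(a)+\bar D(\bar b))F}\label{H2}
\end{gather}
and their complex conjugates. All the series converge for $|a|,|b|>R$.}

\medskip
Formulas (\ref{map}) and (\ref{green}) determine $w$ and $G$ in the rest of
$D_-$ by continuation. The series themselves need not converge there. For an
ellipse with foci $\pm c$, the series for $\log (z/w(z))$ diverges in
$|z|<c$, and this disk meets $D_-$ once the ratio of the axes exceeds
$\sqrt2$.

Several proofs are known. The one in \cite{Z} uses a variational principle and
infinitesimal bumps. It assumes convergence up to $\gamma$ and takes the
moment coordinates as given. For $\sigma=1$, Takhtajan \cite{T} gave a
rigorous treatment based on Krichever's deformation theory of contours, and
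\cite{MaWZ} starts from the Hadamard formula. Teo \cite{Teo2} treats general
densities with vector fields built from Faber polynomials.

The shortest proof we know is that of \cite[Sec.\,4]{NZ} and
\cite[Sec.\,2]{Z13}, which develops \cite[Sec.\,2]{KMZ}. There the curve is
moved with normal velocity proportional to $\p_nG(a,\cdot)/\sigma$. The
Poisson formula and a chain rule in infinitely many variables identify this
deformation with ${\cal D}(a)$. Solving a Dirichlet problem gives
(\ref{green}), which is then split into holomorphic and antiholomorphic parts
in each of its two variables. Finally, $w$ is eliminated.

Of these steps we keep only the last. The others are replaced by the Cauchy
formula and the identity
\begin{equation}\label{fact}
\frac a{a-z}\;=\;\frac a{r\,w(a)}\;\cdot\;
\frac{r\,(w(a)-w(z))}{a-z}\;\cdot\;
\left(1-\frac1{w(a)\overline{w(z)}}\right)^{-1},\qquad z\in\gamma,
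\end{equation}
which holds because $1/\overline{w(z)}=w(z)$ on $\gamma$. The identity is
classical in substance: it is the generating relation for Faber polynomials
\cite[Ch.\,4]{Duren}, restricted to the curve. The link between Grunsky
coefficients and Hirota equations is also known \cite{Teo1}. Our point is that
(\ref{fact}) by itself computes the second derivatives of the energy, already
separated and already exponentiated.

Formulas (\ref{first})--(\ref{H2}) are proved in Secs.\,2 and 3. Sec.\,4 is a
supplement on the Lax--Sato and string equations. The existence of
$N$-families is proved in the Appendix.

\section{Inverse potential problem and first derivatives of $F$}

Take any smooth path $\gamma_s$ in an $N$-family, with $\gamma_0=\gamma$. A
dot denotes $d/ds$ at $s=0$. Let $V$ be the outward normal velocity and
consider the real measure $d\mu=\pi^{-1}\sigma V|dz|$ on $\gamma$. The
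difference $\rho_s-\rho_0$ lives in a strip along $\gamma$ of signed width
$sV+O(s^2)$. Hence
\begin{equation}\label{strip}
\frac1s\int h_s\,d(\rho_s-\rho_0)\;\longrightarrow\;\int h\,d\mu
\end{equation}
whenever continuous functions $h_s$ tend to $h$ uniformly near $\gamma$. By
the Stokes formula, the increment of $kt_k$ is
$\int z^{-k}d(\rho_s-\rho_0)$. Therefore
\begin{equation}\label{dots}
\dot t_0=\int d\mu,\qquad k\dot t_k=\int z^{-k}d\mu,\qquad
\dot v_0=\int\log|z|^2d\mu,\qquad \dot v_k=\int z^kd\mu .
\end{equation}
The proof of (\ref{first})--(\ref{H2}) will not require an explicit formula
for $\mu$.

Let ${\cal O}$ be the space of functions that are holomorphic near
$D_-\cup\gamma$ and vanish at $\infty$. If $f\in{\cal O}$ has the expansion
$\sum_{k\ge1}f_kz^{-k}/k$ in $|z|>R$, then
\begin{equation}\label{cauchy}
\int f\,d\mu=\sum_{k=1}^Nf_k\,\dot t_k .
\end{equation}
Indeed, $P(\zeta)=\int(z-\zeta)^{-1}d\mu(z)$ is holomorphic in $D_+$. By
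(\ref{dots}) it equals the polynomial $\sum_{k=1}^Nk\dot t_k\zeta^{k-1}$ near
$0$, and so throughout $D_+$. For a contour $\gamma'$ just inside $\gamma$,
the Cauchy formula reads
$f(z)=\frac1{2\pi i}\oint_{\gamma'}f(\zeta)(z-\zeta)^{-1}d\zeta$,
$z\in\gamma$. Thus $\int f\,d\mu=\frac1{2\pi i}\oint_{\gamma'}fP\,d\zeta$, and
moving the contour to a large circle gives (\ref{cauchy}).

Since $\mu$ is real, (\ref{cauchy}) may be conjugated. This yields a rule for
differentiating a functional $A$ of the curve. If a constant $c$ and functions
$f,g\in{\cal O}$ serve for all paths through $\gamma$, then for $|b|>R$
\begin{equation}\label{rule}
\dot A=\int(c+f+\bar g)\,d\mu\quad\Longrightarrow\quad
\p_0A=c,\quad D(b)A=f(b),\quad \bar D(\bar b)A=\overline{g(b)} .
\end{equation}
These values do not depend on the family. The rule is a version of the
harmonic continuation principle of \cite[Sec.\,3]{Z}. The Cauchy integral $P$
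was used in \cite[Sec.\,2]{KMZ} to show that deformations preserving all
moments are trivial.

We now differentiate $F$, much as in \cite{Z13}. Put
\[
K(z,\zeta)=-\log\bigl|z^{-1}-\zeta^{-1}\bigr|^2
=\log|\zeta|^2-2\Re\log(1-\zeta/z),\qquad
\tilde\Phi_s(z)=\int K(z,\zeta)\,d\rho_s(\zeta).
\]
The symmetry of $K$ gives
\[
F(\gamma_s)-F(\gamma)
=\frac12\int(\tilde\Phi_s+\tilde\Phi_0)\,d(\rho_s-\rho_0).
\]
Near $\gamma$ the functions $\tilde\Phi_s$ are continuous and tend uniformly
to $\tilde\Phi_0$, because the logarithm is locally square integrable and the
area of the strip tends to zero. So $\dot F=\int\tilde\Phi_0\,d\mu$ by
(\ref{strip}). For $\zeta\in D_+$, the function $f(z)=-\log(1-\zeta/z)$
belongs to ${\cal O}$ and has $f_k=\zeta^k$. Fubini's theorem and
(\ref{cauchy}) give
\[
\dot F=\int\Bigl(\dot t_0\log|\zeta|^2
+2\Re\sum_{k=1}^N\dot t_k\zeta^k\Bigr)d\rho(\zeta)
=v_0\dot t_0+2\Re\sum_{k=1}^Nv_k\dot t_k .
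\]
This is (\ref{first}). The same holds at every curve of the family. The $v_k$
are smooth on the family, and hence so is $F$.

\section{Dispersionless Hirota equations and the Dirichlet problem}

Call a function a \emph{unit} if it is holomorphic and zero-free near
$D_-\cup\gamma$ and equals $1$ at $\infty$. Since $D_-\cup\gamma$ is a closed
topological disk, every unit is $e^f$ with $f\in{\cal O}$. Suppose that
$\dot A=\int h\,d\mu$, where $h$ is continuous and
$e^h=C\,e^f\,\overline{e^g}$ on $\gamma$, with a constant $C$ and units
$e^f,e^g$. Then $h-f-\bar g$ is continuous and has constant exponential, so it
is constant. By (\ref{rule}), \emph{the three factors, evaluated at $z=b$, are
$e^{\p_0A}$, $e^{D(b)A}$ and $e^{\bar D(\bar b)A}$.} We apply this twice.

First take $A=\p_0F=v_0$. By (\ref{dots}), on $\gamma$ we have
\[
e^h=|z|^2=r^2\cdot\frac z{r\,w(z)}\cdot
\overline{\left(\frac z{r\,w(z)}\right)} .
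\]
The function $z/(rw(z))$ is a unit, because $0\in D_+$. Hence
\begin{equation}\label{r}
e^{\p_0^2F}=r^2 .
\end{equation}

Next fix $|a|>R$ and take
\[
A=D(a)F=\sum_{k\ge1}\frac{v_k}k\,a^{-k}=\int\log\frac a{a-z}\,d\rho(z).
\]
The series for the logarithm converges uniformly near $D_+\cup\gamma$, so $A$
may be differentiated term by term. Here $e^h=a/(a-z)$, and (\ref{fact}) is
the required factorization. Its second factor is a unit in $z$, because $w$ is
univalent and $w(z)\sim z/r$. Its third factor is the conjugate of a unit,
because $|w(a)w(z)|>1$ on $D_-\cup\gamma$. Reading off the factors, we get
\begin{equation}\label{three}
\begin{gathered}
e^{\p_0D(a)F}=\frac a{r\,w(a)},\qquad
e^{D(a)D(b)F}=\frac{r\,(w(a)-w(b))}{a-b},\\
e^{-D(a)\bar D(\bar b)F}=1-\frac1{w(a)\overline{w(b)}} .
\end{gathered}
\end{equation}
The right-hand sides are holomorphic and zero-free functions of $1/a$ and
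$1/b$ (or $1/\bar b$) in the bidisk of radius $1/R$. The exponents are the
Taylor series of their logarithms, and therefore converge there.

The rest is substitution. The first formula in (\ref{three}) says that
$r\,w(a)=a\,e^{-\p_0D(a)F}$, which by (\ref{r}) is (\ref{map}). Inserting it
into the second formula gives (\ref{H1}). Inserting it and its conjugate into
the third, and using (\ref{r}), gives (\ref{H2}). The conjugate equations hold
because $F$ is real. For the same reason,
\begin{align*}
e^{\frac12{\cal D}(a){\cal D}(b)F}
&=e^{\frac12\p_0^2F}\,\Bigl|e^{\p_0D(a)F}\,e^{\p_0D(b)F}\,e^{D(a)D(b)F}\,
e^{D(a)\bar D(\bar b)F}\Bigr|\\
&=\left|\frac{ab}{a-b}\right|\,
\left|\frac{w(a)-w(b)}{w(a)\overline{w(b)}-1}\right| ,
\end{align*}
which is (\ref{green}). All the formulas of the theorem are proved.

Two further statements of \cite{Z} follow at once. The sum of (\ref{H1}) over
the pairs $(a,b)$, $(b,c)$, $(c,a)$ is the dispersionless KP equation
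\[
(a-b)e^{D(a)D(b)F}+(b-c)e^{D(b)D(c)F}+(c-a)e^{D(c)D(a)F}=0 .
\]
Also, $\sigma$ does not occur on the right-hand sides of (\ref{r}) and
(\ref{three}). So the second derivatives of $F$ at a given curve are the same
for all densities.

\section{Lax--Sato equations for the conformal map}

In \cite{Z} the Lax form of the hierarchy is deduced from a theorem of
Takasaki and Takebe \cite{TT}. It also follows from (\ref{rule}), by a change
of variables familiar from \cite{MaWZ}. We work in the families of the
Appendix, where the inverse map $L(w)=z(w)$ is analytic in the moments up to
and across $|w|=1$. Put $\bar L(w)=\overline{L(1/\bar w)}$ and
\begin{gather*}
H_k=(L^k)_{\ge1}+\tfrac12(L^k)_0,\qquad
\bar H_k=(\bar L^k)_{\le-1}+\tfrac12(\bar L^k)_0,\\
\{X,Y\}=w\,\p_wX\,\p_0Y-w\,\p_wY\,\p_0X ,
\end{gather*}
where the subscripts select powers of $w$ in a Laurent series.

On $\gamma$ we have $z^k=(L^k)_0+f+\bar g$, with $f=(L^k)_{\le-1}$ and
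$g=(\bar L^k)_{\le-1}$ evaluated at $w(z)$. Apply (\ref{rule}) to $v_k$ and
put $\nabla=\frac12\p_0+D(z)$. Together with (\ref{map}), this gives
\[
\nabla v_0=\log\frac z{w(z)},\qquad \nabla v_k=z^k-H_k(w(z)),\qquad
\nabla\bar v_k=\bar H_k(w(z)).
\]
By (\ref{first}), $\p_kv_0=\p_0v_k$ and $\bar\p_kv_0=\p_0\bar v_k$. Hence, at
fixed $z$,
\[
\p_k\log w(z)=\p_0\bigl[H_k(w(z))\bigr],\qquad
\bar\p_k\log w(z)=-\p_0\bigl[\bar H_k(w(z))\bigr].
\]
Differentiating $L(w(z))=z$ shows that $\p L=-w\,\p_wL\cdot\p\log w(z)$ for
any moment derivative $\p$. The last two relations thus become
\begin{equation}\label{lax}
\p_kX=\{H_k,X\},\qquad \bar\p_kX=-\{\bar H_k,X\}
\end{equation}
for $X=L$. They extend to $|w|=1$ by analyticity, and conjugation there gives
them for $X=\bar L$.

For the path with $\dot t_0=1$ and all other moments fixed, (\ref{dots}) and
(\ref{cauchy}) give $\int d\mu=1$ and $\int w^{-k}d\mu=0$ for $k\ge1$. Since
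$\mu$ is real, $d\mu=d\theta/2\pi$, where $w=e^{i\theta}$. On the other hand,
$V|dz|=\Re\bigl(\p_0L\;\overline{w\p_wL}\bigr)d\theta
=\frac12\{L,\bar L\}\,d\theta$. Comparing the two, we obtain the string
equation
\[
\{L,\bar L\}=1/\sigma(L,\bar L).
\]
By the chain rule on $|w|=1$, the functions $M=L\,\p_zU(L,\bar L)$ and
$\bar M=\bar L\,\p_{\bar z}U(L,\bar L)$ also satisfy (\ref{lax}), and
$\{L,M\}=L$, $\{\bar L^{-1},\bar M\}=\bar L^{-1}$.

\section{Conclusion}

To differentiate an integral over $D_+$ with respect to the moments, one
splits its integrand on the boundary into a constant, a holomorphic part and
an antiholomorphic part. For $D(a)F$ this splitting is the logarithm of
(\ref{fact}). The Hirota equations express the second and third factors of
(\ref{fact}) through the first. The density enters only through the measure
$\mu$, which drops out of the answer, and this explains why every density
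gives a solution of the same equations. Secs.\,2 and 3 use neither the
analyticity of $\sigma$ nor its non-vanishing. These hypotheses serve to make
the moments independent variables. The converse problem raised at the end of
\cite{Z}, that of recovering $\sigma$ from a given solution, is not considered
here.

\section*{Appendix}

We construct an $N$-family through $\gamma$. Local solvability of inverse
potential problems by means of conformal maps is classical \cite{Ch}; see
\cite{RW} for an approach through holomorphic disks. We choose the unknown so
that the linearized problem is multiplication by a non-vanishing function.

Use $w$ as a coordinate near $\gamma$. Since $\sigma$ is real-analytic, we can
write
\[
\sigma(z(w))\,|w\,z'(w)|^2=m(w,\log|w|^2),
\]
where $m(w,y)$ is holomorphic near the circle $\{|w|=1,\ y=0\}$ in
${\mathbb C}^2$. (Complexify the left-hand side and put $\bar w=e^y/w$.) Set
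\[
Q(w,y)=\int_0^ym(w,y')\,dy',\qquad
\alpha=Q(w,\log|w|^2)\,\frac{dw}{2\pi i\,w}.
\]
Then $\alpha=0$ on $\gamma$, and
$d(z^{-k}\alpha)=\pi^{-1}z^{-k}\sigma\,d^2z$. By the Stokes formula, passing
from $\gamma$ to a nearby curve changes $t_0$ by $\oint\alpha$ and $kt_k$ by
$\oint z^{-k}\alpha$, the integrals being taken over the new curve.

Let $s_0\in{\mathbb R}$ and $s_1,\dots,s_N\in{\mathbb C}$ be the desired
increments of the moments, and let $s_k=0$ for $k>N$. The form
\[
\beta=\Bigl(s_0+\sum_{k=1}^Nks_kz^k\Bigr)\frac{dz}{2\pi i\,z}
=:q_s(w)\,\frac{dw}{2\pi i\,w}
\]
has $\oint\beta=s_0$ and $\oint z^{-k}\beta=ks_k$ for $k\ge1$. So we need a
curve on which
\begin{equation}\label{need}
\oint z^{-k}(\alpha-\beta)=0,\qquad k\ge0 .
\end{equation}

Let $B$ be the Banach algebra of bounded holomorphic functions in a thin
annulus $\lambda^{-1}<|u|<\lambda$, and let $B_{\mathbb R}$ consist of those
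that are real on $|u|=1$. Truncations of Laurent series are bounded operators
on $B$, by the Cauchy formula. For small $y\in B_{\mathbb R}$ put
\[
W(u)=u\exp\bigl(\tfrac12(y)_0+(y)_{\le-1}\bigr).
\]
On $|u|=1$ we have $\log|W|^2=y$, and $W$ is $C^1$-close to the identity.
Thus $z(W(u))$ traces a simple analytic curve $\gamma_y$ close to $\gamma$. On
this curve
\[
\alpha-\beta=g\,\frac{dW}{2\pi i\,W},\qquad g=Q(W,y)-q_s(W)\in B .
\]

Let $\Pi g$ be the element of $B_{\mathbb R}$ with positive part $(g)_{\ge1}$
and constant term $\Re\,(g)_0$. This defines a bounded real-linear projection
of $B$ onto $B_{\mathbb R}$. The map $(y,s)\mapsto\Pi g$ vanishes at $(0,0)$.
It is real-analytic near that point, because $g$ is obtained by substituting
bounded linear expressions in $(y,s)$ into a fixed holomorphic function. Since
$Q(w,0)\equiv0$, its derivative in $y$ at $(0,0)$ is
\[
y\;\longmapsto\;\Pi\bigl(m(u,0)\,y\bigr)=m(u,0)\,y .
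\]
On the unit circle, $m(u,0)=\sigma|z'|^2$ is real and non-zero. So this
operator is invertible on $B_{\mathbb R}$ if the annulus is thin enough. The
implicit function theorem in Banach spaces gives a real-analytic solution
$y(s)$ of $\Pi g=0$, with $y(0)=0$.

For this solution, $g$ is holomorphic in $|u|\ge1$, including $\infty$, and
$g(\infty)$ is purely imaginary. The function $z(W(u))$ is holomorphic and
zero-free in $1\le|u|<\infty$, with a simple pole at $\infty$. Moving the
contour to infinity proves (\ref{need}) for $k\ge1$ and gives
$\oint(\alpha-\beta)=g(\infty)$. The last integral is the increment of $t_0$
minus $s_0$, so it is real as well, and hence zero. Therefore the curves
$\gamma_{y(s)}$ form an $N$-family. This completes the proof of the theorem.

By the argument principle, $z(W(u))$ is the normalized inverse conformal map
for $\gamma_{y(s)}$, which gives the regularity used in Sec.\,4. Note finally
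that a deformation preserving all the moments is trivial. For such a
deformation the proof of (\ref{cauchy}) applies with $P=0$. Taking $f=w^{-k}$
and using $\dot t_0=0$, we see that all Fourier coefficients of $\mu$ vanish,
so $V=0$.

\end{document}
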